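\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\nb}{\nabla}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of probabilistic well-posedness of NLS]
{A short proof of the probabilistic well-posedness of the energy-critical
nonlinear Schr\"odinger equations on $\R^5$ and $\R^6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

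\begin{abstract}
We revisit the energy-critical nonlinear Schr\"odinger equations (NLS) on
$\R^d$, $d=5,6$, with Wiener randomized data below the energy space, and give a
short proof of the almost sure local and global well-posedness theorems of Oh,
Okamoto, and Pocovnicu. The bilinear estimates and the frequency case analysis of
the original proof are replaced by H\"older's inequality, with the time variable
integrated first. A single estimate yields both (i)~the local theory and (ii)~the
energy bound in the defocusing case. It applies to data in $H^s$ for all
$s>\frac45$, which also enlarges the known range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlinear Schr\"odinger equations}
Let $d=5,6$ and $\al=\frac4{d-2}$. We study the initial value problem
\begin{equation}\label{NLS}
\begin{cases}
i\dt u+\Delta u=\N(u),\\
u|_{t=0}=\phi,
\end{cases}
\qquad (t,x)\in\R\times\R^d,
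\end{equation}
where either $\N(u)=\pm|u|^\al u$ or $\N(u)=\lambda|u|^{\al+1}$ with
$\lambda\in\C\setminus\{0\}$. The scaling of \eqref{NLS} preserves the
$\dot H^1$-norm. The first equation is locally well-posed in $H^1$ \cite{CW}, and
globally so in the defocusing case, that is, with the $+$ sign \cite{V}. In $H^s$
with $s<1$, the first equation exhibits norm inflation \cite{CCT}, and the second
may have no solution \cite{II}.

Since the works of Bourgain \cite{Bo} and Burq--Tzvetkov \cite{BT}, it has been
understood that random data can escape such obstructions. We use the Wiener
randomization \cite{ZF,LM,BOP}. Fix $\psi\in\mathcal S(\R^d)$, supported in
$[-1,1]^d$, whose integer translates sum to $1$, and put
\begin{equation}\label{rand}
\phi^\omega=\sum_{n\in\Z^d}g_n(\omega)\phi_n,\qquad \phi_n=\psi(D-n)\phi .
\end{equation}
Here the real and imaginary parts of the $g_n$ are independent mean zero random
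variables on $(\Omega,\mathcal F,P)$. Each of them, say $g$, satisfies
$\mathbb E\,e^{\kappa g}\le e^{c\kappa^2}$ for all $\kappa\in\R$, with a common
$c$. We write $S(t)=e^{it\Delta}$, and solutions are understood in the sense of
Duhamel's formula.

\begin{theorem}\label{THM:LWP}
Let $d=5,6$ and $\frac45<s<1$. There are $C,c,T_0>0$ with the following property.
For $\phi\in H^s(\R^d)$ and $0<T\le T_0$, there is $\Omega_T\subset\Omega$ with
\[
P(\Omega_T^c)\le C\exp\Big(-\frac{c}{T^{1/3}\|\phi\|_{H^s}^2}\Big)
\]
such that, for $\omega\in\Omega_T$, the equation \eqref{NLS} with data
$\phi^\omega$ has a solution in
\[
S(t)\phi^\omega+X^1_T\subset S(t)\phi^\omega+C([-T,T];H^1)\subset C([-T,T];H^s).
\]
It is the only solution in $S(t)\phi^\omega+C([-T,T];H^1)$.
\end{theorem}

The atomic space $X^1_T$ is recalled in Section \ref{SEC:space}. It is not used to
construct the solution. Oh, Okamoto, and Pocovnicu \cite[Theorems 1.1 and
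1.2]{OOP} proved this result for $s>1-\frac1d$, with uniqueness in
$S(t)\phi^\omega+X^1_T$. Their proof is based on the $U^p$- and $V^p$-spaces, the
bilinear Strichartz estimate, and a division into cases according to the
interacting frequencies.

Let us describe our argument. As usual, write $u=z+v$ with $z=S(t)\phi^\omega$, so
that
\begin{equation}\label{vNLS}
i\dt v+\Delta v=\N(z+v),\qquad v|_{t=0}=0 .
\end{equation}
When one estimates $v$ in $H^1$, the only term beyond the classical theory is
$|u|^\al|\nb z|$. The difficulty is that $z(t)$ has only $s<1$ derivatives at each
fixed time. We fix $x$ instead, and combine two observations.
\begin{itemize}
\item[(i)] A wave of frequency $n$ passes a given point in time about $|n|^{-1}$,
so its $L^5_t$-norm there gains a factor $|n|^{-1/5}$. Randomization lets us add
these gains in $\ell^2$. Hence $\nb z\in L^\infty_xL^5_t$ for $s>\frac45$.
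\item[(ii)] Since $v$ is bounded in $H^1$ and $\dt v$ is bounded in $H^{-1}$, the
function $u$ is H\"older continuous in time with values in $L^2$. Sobolev's
inequality in the variable $t$ then gives $u\in L^2_xL^{10}_t$.
\end{itemize}
Thus $|u||\nb z|^2\in L^2_{t,x}$ by H\"older's inequality, and this controls the
difficult term (Proposition \ref{PROP:key}). We never decompose $v$ or $\N(u)$ in
frequency to estimate it, so the non-algebraic power causes no trouble.

Observation (i) is a form of the smoothing effect of Kenig--Ponce--Vega
\cite{KPV}. Smoothing norms were applied to the cubic NLS with Wiener randomized
data by Dodson--L\"uhrmann--Mendelson \cite{DLM}; see also \cite{CFU}. There they
are paired with frequency-localized maximal function estimates, which are built
into the solution space. Here the elementary observation (ii) takes the place of
those estimates. Time regularity of the nonlinear coefficient is also exploited,
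in a Besov space setting, in Luo's work on tori \cite{Luo}.

\subsection{Almost sure global well-posedness in the defocusing case}
The bound in (ii) involves only the mass and the energy. For this reason, the same
estimate also gives global solutions.

\begin{theorem}\label{THM:GWP}
Let $d=5,6$, $\frac45<s<1$, $\phi\in H^s(\R^d)$, and $\N(u)=|u|^\al u$. Then,
almost surely, \eqref{NLS} with data $\phi^\omega$ has a unique solution in
\[
S(t)\phi^\omega+C(\R;H^1)\subset C(\R;H^s).
\]
\end{theorem}

In \cite[Theorem 1.5]{OOP}, this was obtained for $s>\frac{63}{68}$ when $d=5$ and
for $s>\frac{20}{23}$ when $d=6$, by a separate bilinear analysis in each
dimension. We keep the modified energy used there for $d=5$. We also keep the
strategy, going back to \cite{TVZ,BOP,Po}, of comparing $v$ with the global
solutions of Vi\c{s}an \cite{V}. Almost sure scattering is known in other
dimensions, for radial data \cite{KMV,DLM} or for other randomizations
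\cite{Sp,SSW,Ma}. We consider neither scattering nor the blowup results of
\cite{OOP}.

Section \ref{SEC:prob} contains the probabilistic estimate, and Section
\ref{SEC:space} fixes the function spaces. The main estimate is proved in Section
\ref{SEC:nonlin}. Theorems \ref{THM:LWP} and \ref{THM:GWP} are deduced in Sections
\ref{SEC:LWP} and \ref{SEC:GWP}.

Lowering $s$ decreases $\|\phi\|_{H^s}$, and $z\in C(\R;H^s)$ almost surely for
the original $s$. We may therefore assume throughout that
\begin{equation}\label{srange}
\tfrac45<s<\tfrac56 .
\end{equation}
Implicit constants may depend on $d$, $s$, $\lambda$, the randomization, and
$\max(T,1)$. In $L^b_xL^a_t$, the time norm is taken first.

\section{Probabilistic lemmas}\label{SEC:prob}

For a linear solution $z=S(t)z(0)$, define
\[
\|z\|_{Z_T}=\|z(0)\|_{H^s}+\|z\|_{L^\infty_{t,x}}
+\|\nb z\|_{L^\infty_xL^5_t}+\|\nb z\|_{L^4_xL^{20/9}_t},
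\]
where the space-time norms are taken over $[-T,T]\times\R^d$. Fix
$\chi\in\mathcal S(\R)$ with $\widehat\chi$ compactly supported and $|\chi|\ge1$
on $[-T,T]$.

\begin{lemma}\label{LEM:unit}
Let $2\le a\le b<\infty$, and let $\widehat f$ be supported in $n+[-1,1]^d$. Then
\[
\|\chi(t)S(t)f\|_{L^b_xL^a_t(\R\times\R^d)}\les\jb n^{\frac1b-\frac1a}\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $F=\chi(t)S(t)f$. We claim that
\begin{equation}\label{unit}
\|F\|_{L^m_{t,x}}\les\|f\|_{L^2}\quad(2\le m\le\infty),
\qquad
\|F\|_{L^\infty_xL^2_t}\les\jb n^{-\frac12}\|f\|_{L^2}.
\end{equation}
Bernstein's inequality gives $\|S(t)f\|_{L^m_x}\les\|f\|_{L^2}$. This proves the
first bound, and also the second if $\max_j|n_j|\le1$. Otherwise, we may assume
$|n_1|=\max_j|n_j|\ge2$. On the support of $\widehat f$, the coordinate $\xi_1$
then has a fixed sign and $|\xi_1|\sim\jb n$. We have
\[
|S(t)f(x)|\les\int_{\R^{d-1}}\Big|\int_\R e^{-it\xi_1^2}e^{ix_1\xi_1}
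\widehat f(\xi_1,\xi')\,d\xi_1\Big|\,d\xi'.
\]
By the substitution $\tau=\xi_1^2$ and Plancherel's theorem, the inner integral has
$L^2_t$-norm $\les\jb n^{-1/2}\|\widehat f(\cdot,\xi')\|_{L^2}$. Since $\xi'$
ranges over a cube of side $2$, the second bound follows from the Minkowski and
Cauchy--Schwarz inequalities.

Now put $\theta=\frac2a-\frac2b\in[0,1)$ and $m=(1-\theta)b\ge2$. H\"older's
inequality gives
$\|F\|_{L^b_xL^a_t}\le\|F\|_{L^\infty_xL^2_t}^\theta\|F\|_{L^m_{t,x}}^{1-\theta}$,
and we apply \eqref{unit}.
\end{proof}

\begin{proposition}\label{PROP:prob}
For each $T>0$, there are $C,c>0$ such that, for all $M>0$,
\[
P\big(\|S(t)\phi^\omega\|_{Z_T}>M\big)\le C\exp\big(-cM^2/\|\phi\|_{H^s}^2\big).
\]
\end{proposition}

\begin{proof}
Let $z=S(t)\phi^\omega$. It suffices to show that
\begin{equation}\label{moment}
\big\|\|z\|_{Z_T}\big\|_{L^m(\Omega)}\les\sqrt m\,\|\phi\|_{H^s}
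\end{equation}
for all large $m$, and then to apply Chebyshev's inequality with $m$ a small
multiple of $M^2/\|\phi\|_{H^s}^2$. We use Khintchine's inequality
$\|\sum g_nc_n\|_{L^m(\Omega)}\les\sqrt m\,\|c_n\|_{\ell^2}$, $m\ge2$
\cite[Lemma 3.1]{BT}. Together with Minkowski's inequality, it gives
\begin{equation}\label{Kh}
\Big\|\big\|\textstyle\sum_n g_nF_n\big\|_{L^b_xL^a_t}\Big\|_{L^m(\Omega)}
\les\sqrt m\,\Big(\sum_n\|F_n\|_{L^b_xL^a_t}^2\Big)^{\frac12},
\qquad 2\le a\le b\le m<\infty .
\end{equation}
The same inequality in $L^2_x$ bounds $\|\phi^\omega\|_{H^s}$, because
$\sum_n\jb n^{2s}\|\phi_n\|_{L^2}^2\les\|\phi\|_{H^s}^2$.

The other three norms have the form $\|\nb^kz\|_{L^b_xL^a_t}$ with
\[
2<a\le b\le\infty,\qquad \sigma:=k+\tfrac1b-\tfrac1a\le\tfrac45<s .
\]
To reach finite exponents, let $\frac1{\tilde a}=\frac1a+\eps$ and
$\frac1{\tilde b}=\frac1b+\eps$, with $\eps>0$ so small that $\tilde a\ge2$ and
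$\sigma+2(d+1)\eps<s$. For dyadic $N\ge1$, set
\[
F_N=\sum_{N\le\jb n<2N}g_n\,\chi(t)S(t)\nb^k\phi_n .
\]
The space-time Fourier transform of $F_N$ is supported in a ball of radius
$O(N^2)$. Hence $F_N=K_N*F_N$, where $K_N=N^{2(d+1)}K(N^2\,\cdot)$ for a fixed
$K\in\mathcal S(\R^{1+d})$. Young's inequality in $t$ and then in $x$ yields
\[
\|F_N\|_{L^b_xL^a_t}\les N^{2(d+1)\eps}\|F_N\|_{L^{\tilde b}_xL^{\tilde a}_t}.
\]
By \eqref{Kh} and Lemma \ref{LEM:unit}, the $L^m(\Omega)$-norm of the right-hand
side is $\les\sqrt m\,N^{2(d+1)\eps+\sigma-s}\|\phi\|_{H^s}$ for $m\ge\tilde b$.
Summing over $N$, we obtain \eqref{moment}.
\end{proof}

\section{Function spaces and linear estimates}\label{SEC:space}

A pair $(a,b)$ is admissible if $2\le a\le\infty$ and $\frac2a+\frac db=\frac d2$.
The Strichartz estimates \cite{KT} state that, for admissible $(a,b)$ and
$(\tilde a,\tilde b)$, the solution of $i\dt y+\Delta y=F$ on an interval
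$J\ni t_0$ satisfies
\begin{equation}\label{Str0}
\|y\|_{L^a_tL^b_x}\les\|y(t_0)\|_{L^2}+\|F\|_{L^{\tilde a'}_tL^{\tilde b'}_x},
\end{equation}
and belongs to $C(J;L^2)$ when the right-hand side is finite. Set
\[
p=\al+2=\frac{2d}{d-2},\qquad r=\frac{2d^2}{d^2-2d+4},\qquad
\rho=\frac{2d^2}{(d-2)^2}.
\]
The pairs $(p,r)$ and $(2,p)$ are admissible, and we have the Sobolev embeddings
$H^1\subset L^p$ and $W^{1,r}\subset L^\rho$. Since $\frac1{p'}=\frac{\al+1}p$ and
$\frac1{r'}=\frac\al\rho+\frac1r$, we have
\begin{equation}\label{Holder}
\big\||f|^{\al-1}gh\big\|_{L^{p'}_tL^{r'}_x}
\le\|f\|_{L^p_tL^\rho_x}^{\al-1}\|g\|_{L^p_tL^\rho_x}\|h\|_{L^p_tL^r_x}.
\end{equation}
On $J\times\R^d$, we use the spaces
\[
W=L^p_tW^{1,r}_x,\qquad S^0=L^\infty_tL^2_x\cap L^p_tL^r_x,\qquad
S^1=L^\infty_tH^1_x\cap W,
\]
with the sum of the norms on the intersections. We also set
$\D^0=L^{p'}_tL^{r'}_x+L^1_tL^2_x$ and
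$\|F\|_{\D^1}=\|F\|_{\D^0}+\|\nb F\|_{\D^0}$. Then \eqref{Str0} gives
\begin{equation}\label{Str}
\|y\|_{S^k(J)}\les\|y(t_0)\|_{H^k}+\|F\|_{\D^k(J)},\qquad k=0,1 .
\end{equation}

The rest of this section serves only to place our solution in the class used in
\cite{OOP}. Let $U^2$ be the atomic space, and $V^a$ the space of functions of
bounded $a$-variation, both with values in $L^2$ \cite{HHK}. Let $P_N$, $N\ge1$, be
the Littlewood--Paley projections. The space $X^1_T$ consists of the restrictions
to $[-T,T]$ of those $v\in C(\R;H^1)$ for which
$\sum_NN^2\|S(-t)P_Nv\|_{U^2}^2<\infty$. We need only one fact
\cite[Corollary 2.6]{HHK}: if $1\le a<2$, then $\|f\|_{U^2}\les\|f\|_{V^a}$ for
right-continuous $f$ vanishing at $-\infty$.

\begin{lemma}\label{LEM:X}
If $F\in\D^1([-T,T])$, then $\int_0^tS(t-t')F(t')\,dt'\in X^1_T$.
\end{lemma}

\begin{proof}
Extend $F$ by zero. Let $\beta(t)$ equal $0$ for $t\le-T-1$, equal $1$ for
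$t\ge-T$, and be linear in between. We use $\beta$ times the Duhamel integral as
the extension. Applying what follows to $F$ and $\nb F$, it suffices to show that
\[
\sum_N\|\beta P_Nf\|_{U^2}^2<\infty,\qquad f(t)=\int_0^tS(-t')G(t')\,dt',
\]
whenever $G\in L^a_tL^b_x$ is supported in $[-T,T]$ and $(a,b)=(p',r')$ or $(1,2)$.
By \eqref{Str0},
\[
\|P_Nf(t_2)-P_Nf(t_1)\|_{L^2}\les\|P_NG\|_{L^a([t_1,t_2];L^b)}.
\]
Summing $a$-th powers over a partition gives
$\|\beta P_Nf\|_{V^a}\les\|P_NG\|_{L^a_tL^b_x}$. As $a<2$, the same bound holds in
$U^2$. Finally, $\sum_N\|P_NG\|_{L^a_tL^b_x}^2\les\|G\|_{L^a_tL^b_x}^2$ by the
Minkowski and Littlewood--Paley inequalities, since $a\le2$ and $1<b\le2$.
\end{proof}

\section{Nonlinear estimates}\label{SEC:nonlin}

This section is deterministic. Let $I=[-T,T]$ and $M\ge1$, and let $z$ be a linear
solution with $\|z\|_{Z_T}\le M$. By interpolation,
\begin{equation}\label{zLb}
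\|z\|_{L^\infty_tL^b_x}\le M,\qquad 2\le b\le\infty .
\end{equation}
Given $v$, we write $u=z+v$ and define
\[
A(v)=\|v\|_{L^\infty(I;H^1)}\|\dt v\|_{L^\infty(I;H^{-1})},\qquad
Q(v)=\int_I\int_{\R^d}\big(|u|^\al+|u|^{2\al}\big)|\nb z|^2\,dx\,dt .
\]
The following is the main estimate of the paper.

\begin{proposition}\label{PROP:key}
If $\|v\|_{L^\infty(I;L^2)}\le2M$ and $A(v)<\infty$, then
\[
Q(v)\les M^3\big(1+A(v)^{\frac s2}\big)
\big(1+\|u\|_{L^\infty(I;L^p)}^{\frac p2}\big).
\]
\end{proposition}

\begin{proof}
For $d=5,6$, we have $1\le\al\le2\al\le1+\frac p2$. Hence
$|u|^\al+|u|^{2\al}\les|u|+|u|^{1+p/2}$, and H\"older's inequality gives
\begin{align*}
Q(v)&\les\big\|u|\nb z|^2\big\|_{L^1_{t,x}}
+\|u\|_{L^p_{t,x}}^{\frac p2}\big\|u|\nb z|^2\big\|_{L^2_{t,x}}\\
&\le\|u\|_{L^2_xL^{10}_t}\Big(\|\nb z\|_{L^4_xL^{20/9}_t}^2
+\|u\|_{L^p_{t,x}}^{\frac p2}\|\nb z\|_{L^\infty_xL^5_t}^2\Big).
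\end{align*}
It remains to prove that $\|u\|_{L^2_xL^{10}_t}\les B:=M(1+A(v)^{s/2})$.

Since $|e^{i\vartheta}-1|\le2|\vartheta|^{s/2}$, we have
$\|z(t)-z(t')\|_{L^2}\le2M|t-t'|^{s/2}$. Since
$\|f\|_{L^2}^2\le\|f\|_{H^1}\|f\|_{H^{-1}}$, we have
\begin{equation}\label{half}
\|v(t)-v(t')\|_{L^2}\le\min\Big(4M,\ \big(2A(v)|t-t'|\big)^{\frac12}\Big)
\le(4M)^{1-s}\big(2A(v)|t-t'|\big)^{\frac s2}.
\end{equation}
Thus $\|u(t)\|_{L^2}\les B$ and $\|u(t)-u(t')\|_{L^2}\les B|t-t'|^{s/2}$. These
bounds persist on $J=I\cup[-1,1]$ if we set $u(t)=u(\pm T)$ for $\pm t\ge T$. For
each $x$, apply the one-dimensional Sobolev embedding
$H^{2/5}(J)\subset L^{10}(J)$, with the Gagliardo norm on $H^{2/5}$
\cite[Theorem 6.7]{DPV}. Integrating in $x$, we get
\[
\|u\|_{L^2_xL^{10}_t}^2\les\int_J\|u(t)\|_{L^2}^2\,dt
+\int_J\int_J\frac{\|u(t)-u(t')\|_{L^2}^2}{|t-t'|^{9/5}}\,dt\,dt'\les B^2,
\]
because $s-\frac95>-1$.
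\end{proof}

All the other terms are handled as in the classical theory. Regard $\N$ as a map on
$\R^2$. Its differential $\N'$ is homogeneous of degree $\al\ge1$ and smooth away
from the origin, so
\begin{equation}\label{Nprime}
|\N'(\zeta)|\les|\zeta|^\al,\qquad
|\N'(\zeta_1)-\N'(\zeta_2)|\les(|\zeta_1|+|\zeta_2|)^{\al-1}|\zeta_1-\zeta_2|.
\end{equation}
Moreover, $L^{p'}\subset H^{-1}$ gives
\begin{equation}\label{Hminus}
\|\N(u)\|_{H^{-1}}\les\|u\|_{L^p}^{p-1}.
\end{equation}

\begin{lemma}\label{LEM:nonlin}
Let $v\in S^1(I)$. Let $J\subset I$ be an interval, $w\in W(J)$, $y=v-w$, and
$\dl\ge|J|^{1/p}M+|J|^{1/2}Q(v)^{1/2}$. Then, with all norms taken over $J$,
\[
\|\N(z+v)-\N(w)\|_{\D^1}\les
\big(\|w\|_W+\|y\|_W+\dl\big)^\al\big(\|y\|_W+\dl\big)+\dl .
\]
\end{lemma}

\begin{proof}
The finiteness of $\|z\|_{Z_T}$ implies $\nb z\in L^2_{\rm loc}(I\times\R^d)$, so
the chain rule applies to $\N(u)$. By \eqref{Nprime} and $u-w=y+z$,
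\begin{align*}
|\N(u)-\N(w)|&\les(|u|+|w|)^\al|y+z|,\\
|\nb\N(u)-\nb\N(w)|&\les|u|^\al|\nb z|+|u|^\al|\nb y|
+(|u|+|w|)^{\al-1}|y+z||\nb w|.
\end{align*}
By Cauchy--Schwarz in time,
$\||u|^\al\nb z\|_{L^1_tL^2_x}\le|J|^{1/2}Q(v)^{1/2}\le\dl$. We estimate the other
three terms by \eqref{Holder}, using $W^{1,r}\subset L^\rho$ and the fact that, by
\eqref{zLb}, the norms of $z$ in $L^p_tL^r_x$ and $L^p_tL^\rho_x$ are at most
$\dl$.
\end{proof}

\section{Proof of Theorem \ref{THM:LWP}}\label{SEC:LWP}

We begin with uniqueness, which follows from the standard argument with the
endpoint Strichartz estimate; compare \cite[Section 4.2]{Caz}.

\begin{lemma}\label{LEM:uniq}
If $\|z\|_{Z_T}\le M$, then \eqref{vNLS} has at most one solution in
$C([-T,T];H^1)$.
\end{lemma}

\begin{proof}
Let $v_1,v_2$ be two solutions, $y=v_1-v_2$, and $h=|v_1|+|v_2|$. For $R\ge M$,
\[
|\N(z+v_1)-\N(z+v_2)|\les\big(h^\al\mathbf 1_{h>R}+R^\al\big)|y|.
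\]
If $y$ vanishes at some time in an interval $J$, then \eqref{Str0} gives, on $J$,
\[
\|y\|_{L^\infty_tL^2_x}+\|y\|_{L^2_tL^p_x}\les
\|h\mathbf 1_{h>R}\|_{L^\infty_tL^p_x}^\al\|y\|_{L^2_tL^p_x}
+R^\al|J|\,\|y\|_{L^\infty_tL^2_x}.
\]
The set $\{h(t):|t|\le T\}$ is compact in $L^p$, so
$\|h\mathbf 1_{h>R}\|_{L^\infty_tL^p_x}\to0$ as $R\to\infty$. Taking $R$ large and
then $|J|$ small, we get $y=0$ on $J$. Finitely many such steps cover $[-T,T]$.
\end{proof}

We turn to existence. Let $\eta,\eps\in(0,1)$ be small constants, to be chosen in
this order. For $0<T\le T_0:=\eps^6$, put
\[
M=\eps T^{-\frac16}\ge1,\qquad
\Omega_T=\big\{\phi^\omega\in H^s,\ \|S(t)\phi^\omega\|_{Z_1}\le M\big\}.
\]
Proposition \ref{PROP:prob}, applied on $[-1,1]$, gives the stated bound on
$P(\Omega_T^c)$. Fix $\omega\in\Omega_T$, and let $z=S(t)\phi^\omega$ and
$I=[-T,T]$.

By \eqref{zLb} and \eqref{Hminus}, there is a constant $K$ such that
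$\|v\|_{L^\infty_tH^1_x}\le1$ implies
\begin{equation}\label{K}
\|z+v\|_{L^\infty_tL^p_x}\le KM,\qquad
1+\|\N(z+v)\|_{L^\infty_tH^{-1}_x}\le KM^{p-1}.
\end{equation}
Following Kato \cite{Kato}, we equip the set
\[
\mathcal B=\big\{v:\ \|v\|_{S^1(I)}\le\eta,\quad
\|\dt v\|_{L^\infty(I;H^{-1})}\le KM^{p-1}\big\}
\]
with the distance of $S^0(I)$. It is complete, by weak lower semicontinuity of the
norms. Define
\[
\Gamma v(t)=-i\int_0^tS(t-t')\N(z+v)(t')\,dt'.
\]

Let $v\in\mathcal B$. By Proposition \ref{PROP:key}, together with
$p\le\frac{10}3$ and \eqref{srange},
\[
Q(v)\les M^{3+(p-1)\frac s2+\frac p2}\le M^6 .
\]
Therefore $|I|^{1/p}M+|I|^{1/2}Q(v)^{1/2}\les\eps$, and we choose $\eps$ so that
the left-hand side is at most $\eta^2$. Then \eqref{Str} and Lemma
\ref{LEM:nonlin}, with $w=0$ and $\dl=\eta^2$, give
$\|\Gamma v\|_{S^1}\les\eta^2$. Hence $\|\Gamma v\|_{S^1}\le\eta$ if $\eta$ is
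small. Since $i\dt\Gamma v=-\Delta\Gamma v+\N(z+v)$, it follows from \eqref{K} that
$\Gamma v\in\mathcal B$.

For $v_1,v_2\in\mathcal B$, the estimates \eqref{Str}, \eqref{Nprime}, and
\eqref{Holder} give
\[
\|\Gamma v_1-\Gamma v_2\|_{S^0}\les
\big\||z|+|v_1|+|v_2|\big\|_{L^p_tL^\rho_x}^\al\|v_1-v_2\|_{L^p_tL^r_x}
\les\eta^\al\|v_1-v_2\|_{S^0}.
\]
Thus $\Gamma$ is a contraction for small $\eta$, and its fixed point $v$ solves
\eqref{vNLS}. As $\N(z+v)\in\D^1(I)$, Lemma \ref{LEM:X} shows that $v\in X^1_T$.
Together with Lemma \ref{LEM:uniq}, this proves Theorem \ref{THM:LWP}. \qed

\section{Almost sure global well-posedness of the defocusing NLS}\label{SEC:GWP}

In this section, $\N(u)=|u|^\al u$. As in \cite{OOP}, we rely on the deterministic
theory in the energy space. The next statement is \cite[Theorem 1.1]{V}, combined
with the usual persistence of $L^2$ and $\dot H^1$ regularity
\cite[Section 3]{TVZ}.

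\begin{theorem}[Vi\c{s}an]\label{THM:V}
There is a non-decreasing function $L$ such that every $w_0\in H^1(\R^d)$ gives
rise to a solution $w\in C(\R;H^1)$ of \eqref{NLS} with
$\|w\|_{S^1(\R)}\le L(\|w_0\|_{H^1})$. This solution conserves $\|w\|_{L^2}$ and
the energy $E(w)=\frac12\|\nb w\|_{L^2}^2+\frac1p\|w\|_{L^p}^p$.
\end{theorem}

In the next two subsections, we fix $T,M\ge1$ and $I=[-T,T]$. We take a linear
solution $z$ with $\|z\|_{Z_T}\le M$ and with \emph{smooth} data
$z(0)\in H^\infty$. Let $u$ be the solution with data $z(0)$ given by Theorem
\ref{THM:V}. Then $v=u-z$ lies in $S^1(I)$ and solves \eqref{vNLS}, and
$\|v(t)\|_{L^2}\le2M$ by conservation of mass. Our aim is to bound $v$ in terms of
$T$ and $M$ alone.

\subsection{Energy estimate}

\begin{proposition}\label{PROP:energy}
There is $R=R(T,M)$ such that
\[
\|v\|_{L^\infty(I;H^1)}+\|\dt v\|_{L^\infty(I;H^{-1})}+Q(v)\le R .
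\]
\end{proposition}

\begin{proof}
Implicit constants in this proof depend on $T$ and $M$. Consider the modified
energy
\[
\E=\frac12\|\nb v\|_{L^2}^2+\frac1p\|u\|_{L^p}^p
=E(u)+\frac12\|\nb z\|_{L^2}^2-\Re\int\nb u\cdot\nb\bar z\,dx .
\]
The first two terms on the right are conserved. The last can be differentiated,
since $z$ is smooth and $u\in C^1(I;H^{-1})$. The linear contributions cancel,
leaving
\[
|\dt\E|=\Big|\Re\, i\int\nb\N(u)\cdot\nb\bar z\,dx\Big|
\les\int|u|^\al|\nb z|\big(|\nb v|+|\nb z|\big)\,dx .
\]
Let $\E_*=1+\sup_I\E$, which is finite. By \eqref{zLb}, we have $\E(0)\les1$.
Integrating in time and using Cauchy--Schwarz, we obtain
\begin{equation}\label{E1}
\E_*\les1+\E_*^{\frac12}Q(v)^{\frac12}+Q(v).
\end{equation}
On the other hand, \eqref{vNLS}, \eqref{Hminus}, and $\frac{p-1}p\le\frac7{10}$
give, on $I$,
\begin{equation}\label{E2}
\|v\|_{H^1}+\|u\|_{L^p}^{\frac p2}\les\E_*^{\frac12},\qquad
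\|\dt v\|_{H^{-1}}\les\E_*^{\frac7{10}}.
\end{equation}
Thus $A(v)\les\E_*^{6/5}$, and Proposition \ref{PROP:key} yields
$Q(v)\les\E_*^\theta$ with $\theta=\frac{3s}5+\frac12$. By \eqref{srange}, we have
$\theta<1$. Now \eqref{E1} gives $\E_*\les\E_*^{(1+\theta)/2}$, so $\E_*\les1$. The
proposition follows from \eqref{E2} and the bound on $Q(v)$.
\end{proof}

\subsection{Space-time bound}

\begin{proposition}\label{PROP:W}
We have $\|v\|_{W(I)}\le C(T,M)$.
\end{proposition}

\begin{proof}
Let $J=[t_0,t_0+\tau]\subset I$ and $\dl=\tau^{1/p}M+\tau^{1/2}R^{1/2}$. Let $w$ be
the solution in Theorem \ref{THM:V} with $w(t_0)=v(t_0)$, so that
$\|w\|_{W(\R)}\le L(R)$, and put $y=v-w$. By \eqref{Str} and Lemma
\ref{LEM:nonlin}, there is $C_0\ge1$ such that, on every $J'=[t_1,t_2]\subset J$,
\[
\|y\|_{S^1}\le C_0\Big\{\|y(t_1)\|_{H^1}
+\big(\|w\|_W+\|y\|_W+\dl\big)^\al\big(\|y\|_W+\dl\big)+\dl\Big\}.
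\]
Define $\eta$ by $C_0(3\eta)^\al=\frac12$. Suppose that $\|w\|_{W(J')}\le\eta$ and
$\dl\le\eta$. If also $\|y\|_{W(J')}\le\eta$, then
\begin{equation}\label{step}
\|y\|_{S^1(J')}\le3C_0\big(\|y(t_1)\|_{H^1}+\dl\big).
\end{equation}
The function $t\mapsto\|y\|_{W([t_1,t])}$ is continuous and vanishes at $t_1$.
Hence the assumption on $\|y\|_{W(J')}$ holds automatically when the right-hand
side of \eqref{step} is less than $\eta$.

Divide $J$ into $\ell=\lceil(L(R)/\eta)^p\rceil$ consecutive intervals $J_j$ with
$\|w\|_{W(J_j)}\le\eta$. Choose $\tau=\tau(T,M)\le T$ so small that
$(6C_0)^\ell\dl<\eta$. Since $y(t_0)=0$, induction on $j$ using \eqref{step} gives
$\|y\|_{S^1(J_j)}\le(6C_0)^j\dl<\eta$ for $1\le j\le\ell$. Therefore
$\|v\|_{W(J)}\le L(R)+\ell\eta$. We conclude by covering $I$ with
$\lceil2T/\tau\rceil$ such intervals $J$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:GWP}}
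By Proposition \ref{PROP:prob}, almost surely $z=S(t)\phi^\omega$ satisfies
$\|z\|_{Z_T}<\infty$ for every integer $T\ge1$. Fix such $\omega$ and $T$, and let
$M=1+\|z\|_{Z_T}$. Let $z_k$ be the convolution of $z$ in $x$ with a standard
mollifier at scale $1/k$. Then $z_k$ is a linear solution with data in $H^\infty$,
and $z_k\to z$ in $C(I;L^2)$. By Minkowski's inequality, $\|z_k\|_{Z_T}\le M$.

By Propositions \ref{PROP:energy} and \ref{PROP:W}, the corresponding solutions
$v_k$ of \eqref{vNLS} are bounded in $S^1(I)$, and the $\dt v_k$ are bounded in
$L^\infty(I;H^{-1})$. By \eqref{half}, the $v_k$ are equicontinuous in $L^2$. The
Rellich and Arzel\`a--Ascoli theorems give a subsequence converging in
$C(I;L^2_{\rm loc})$ to a function $v$, which obeys the same bounds and vanishes at
$t=0$. Along a further subsequence, $\N(z_k+v_k)\to\N(z+v)$ almost everywhere.
These functions are bounded in $L^\infty_tL^{p'}_x$, so they also converge as
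distributions. Hence $v$ solves \eqref{vNLS} on $I$.

Proposition \ref{PROP:key} and Lemma \ref{LEM:nonlin} with $w=0$ show that
$\N(z+v)\in\D^1(I)$. Thus $v\in C(I;H^1)$ by the Strichartz estimates. By Lemma
\ref{LEM:uniq}, the solutions obtained for different $T$ agree, and they define the
unique solution of \eqref{vNLS} in $C(\R;H^1)$. \qed

\end{document}
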